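\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\AMI}{\mathcal A_{\mathrm{MI}}}
\newcommand{\ATV}{\mathcal A_{\mathrm{TV}}}

\title{On the noise cost for masked computation:\\
the Ishai--Sahai--Wagner scheme under noisy leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much noise is needed to protect a masked circuit when all of its wires leak. For the scheme of Ishai, Sahai and Wagner with \(d\) shares over a field of size \(q\), the known proof without leak-free gates allows a mutual information of order \((dq)^{-2}\) per wire. Duc, Faust and Standaert conjectured in 2015 that the field size and the square are both artifacts of the proof. This was later confirmed for a single sharing, but not for circuits. Our main contribution is to remove both losses: the scheme is exponentially secure when each wire leaks \(c/d\) nats, for a universal constant \(c\) and arbitrary non-adaptive leakage channels. The order \(1/d\) is optimal in characteristic two. The proof replaces the simulation of each channel by a contraction inequality that survives conditioning, and can therefore be applied to one wire after another. We also (i) obtain the conjectured noise exponent for every probing-secure circuit, and (ii) give a constant-overhead reduction from general noisy leakage to random probing that does not depend on the field.
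\end{abstract}

\medskip
\noindent\textbf{Keywords:} masking; noisy leakage; random probing; contraction of mutual information.

\section{Introduction}\label{sec:intro}

\textit{Applications and security motivation.}
The power consumption of a device depends on the values it handles, and measuring it can reveal a cryptographic key~\cite{KJJ99}. The standard countermeasure is masking~\cite{CJRR99,ISW03}. Each sensitive value is split into \(d\) random shares, and the device computes on the shares. Masking is used over the field with \(256\) elements for AES, and over much larger prime fields for lattice-based schemes.

\smallskip
\textit{Noisy leakage.}
Masking is easiest to analyze against an attacker who reads a few wires exactly. A physical attacker instead sees every wire through noise. The noisy leakage model~\cite{PR13,DDF14} describes this situation, and in practice the strength of the leakage is measured by its mutual information with the wire~\cite{DFSt15}.

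\smallskip
\textit{Inference from dependent observations.}
The attacker then faces a statistical problem of a particular kind. The wire values are dependent, each passes through its own channel, and small sets of wires have a law that does not involve the secret. The same structure appears when a time series is observed under local differential privacy. There, Issartel and Roueff~\cite{IR26} found the sharp cost of privacy by applying a conditional contraction inequality to successive coordinates. We use this idea to find the noise level that masking requires.

\paragraph{Masked circuits.}
Let \(\F\) be a field with \(q\) elements, and write \([d]=\{1,\ldots,d\}\). A \emph{circuit} is a directed acyclic graph whose edges are called \emph{wires}. Its nodes are input terminals, output terminals, arithmetic gates \(+,-,\times\) with two inputs and one output, and copy gates with one input and two outputs. A value used \(k\) times thus occupies \(2k-1\) wires. Constants are supplied as inputs. A \emph{randomized} circuit may also contain gates that output independent uniform elements of \(\F\).

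\textit{Sharings and mixers.}
A \emph{sharing} of \(y\in\F\) is a vector of \(\F^d\) with sum \(y\). A \emph{mixer} takes an array \((m_{ij})_{i,j\in[d]}\), draws independent uniform elements \((r_{ij})_{i<j}\), and computes
\begin{equation}\label{eq:mixer}
z_{ij}=r_{ij},\qquad z_{ji}=(m_{ij}-r_{ij})+m_{ji}\quad(i<j),
\qquad\qquad c_i=m_{ii}+\sum_{j\ne i}z_{ij}.
\end{equation}
The sum in row \(i\) starts from \(m_{ii}\) and is accumulated in increasing order of \(j\). The output \(c\) is a sharing of \(\sum_{i,j}m_{ij}\). Taking \(m_{ij}=a_ib_j\) \emph{multiplies} two sharings \(a\) and \(b\). Taking \(m_{ii}=a_i\) and \(m_{ij}=0\) for \(i\neq j\) \emph{refreshes} a sharing \(a\); in that case \(r_{ij}\) is simply added in row \(i\) and subtracted in row \(j\).

\textit{The Ishai--Sahai--Wagner (ISW) scheme.}
Let \(\Gamma\) be a deterministic circuit with \(N\) wires. Its masked version \(\Gamma_d\) receives independent uniform sharings of the inputs and returns sharings of the outputs. Additions, subtractions and copies are done share by share, and multiplications use~\eqref{eq:mixer}. One refresh is placed on each wire of \(\Gamma\).

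\paragraph{Leakage model.}
A \emph{channel} \(K\) is a family \((K_w)_{w\in\F}\) of probability measures on a standard Borel space. Let \(Q=q^{-1}\sum_wK_w\). The two usual measures of leakage are
\[
\iota(K)=\frac1q\sum_{w\in\F}\D(K_w\|Q),
\qquad\qquad
\sigma(K)=\frac1q\sum_{w\in\F}\|K_w-Q\|_{\TV},
\]
where \(\D\) is the Kullback--Leibler divergence in nats and \(\|P-P'\|_{\TV}=\sup_A|P(A)-P'(A)|\). The first is the mutual information between a uniform input and the output. Pinsker's inequality gives \(\sigma(K)\le\sqrt{\iota(K)/2}\).

\textit{Observation model.}
Let \(W_1,\ldots,W_n\) be the values on all the wires of a masked circuit, copies included. Channels \(K_1,\ldots,K_n\) are fixed before the execution. The attacker observes \(L=(L_1,\ldots,L_n)\), where, given the execution, the \(L_i\) are independent and \(L_i\) has law \(K_{i,W_i}\). No gate is assumed to be leak-free.

\paragraph{Distinguishing advantage.}
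Let \(P_x^L\) be the law of \(L\) when the secret input is \(x\). For a masked circuit \(\widehat\Gamma\), set
\[
\AMI(\widehat\Gamma,\delta)
=\sup_{\iota(K_1),\ldots,\iota(K_n)\le\delta}\ \max_{x,x'}\ \|P_x^L-P_{x'}^L\|_{\TV}.
\]
Define \(\ATV(\widehat\Gamma,\tau)\) in the same way under the constraints \(\sigma(K_i)\le\tau\). We ask for which \(\delta\) the advantage \(\AMI(\Gamma_d,\delta)\) is at most of order \(Ne^{-cd}\).

\paragraph{Benchmarks and contributions.}
\textit{Reduction to probing.}
In the random probing model, each wire is revealed independently with probability \(p\). Duc, Dziembowski and Faust~\cite{DDF14} showed that a channel can be simulated from a random probe with \(p=q\sigma(K)\), and that ISW masking tolerates \(p\) of order \(1/d\). Combined with Pinsker's inequality, as in~\cite{DFSt15}, this gives exponential security when
\begin{equation}\label{eq:old}
\delta\ \lesssim\ (dq)^{-2}.
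\end{equation}

\smallskip
\textit{Open questions.}
The conversion \(p\asymp q\sqrt\delta\) contains two losses, the field size and the square root. On the evidence of experiments with one sharing, Duc, Faust and Standaert~\cite{DFSt15} conjectured that neither is real. For one sharing, this was proved in~\cite{IUH22,MRS22,BCG23}. For a circuit in which every gate leaks, the question has, to the best of our knowledge, remained open. It cannot be answered by simulating each channel from a random probe. A binary symmetric channel needs \(p\asymp\sqrt\delta\), and the channel \(w\mapsto\mathbf 1\{w=0\}\) needs \(p=1\) although \(\iota(K)\le q^{-1}\log(eq)\).

\smallskip
\textit{Contributions.}
We replace~\eqref{eq:old} by \(\delta\lesssim1/d\), over every finite field. Two separate results lead to this bound. The first holds for all circuits: leakage with mutual information \(\delta\) is never more informative than some leakage with statistical distance \(16\delta\). The second shows that ISW masking tolerates statistical distance of order \(1/d\), whatever the field.

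\paragraph{Further related literature.}
\textit{Closest works.}
Dziembowski, Faust and Sk\'orski~\cite{DFSk15} introduced average probing, in which the chance of revealing a wire depends on its value. They removed the field size for statistical distance, assuming leak-free gates. Masure and Standaert~\cite{MS23} work directly with mutual information, and assume leak-free refreshing. The reductions of~\cite{PGMP19,BCGR24} avoid an explicit factor \(q\) by using stronger measures of leakage, which are large for the two channels above. Brian, Dziembowski and Faust~\cite{BDF24} transform a circuit secure against random probing into one secure against average probing, without dependence on \(q\). B\'eguinot and Masure~\cite{BM25} then showed that the version of average probing used there does not tightly capture general noisy channels.

\smallskip
\textit{Contraction and comparison of channels.}
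Our starting point is the conditional contraction argument of~\cite[Lemma~4 and Proposition~8]{IR26}. Related comparisons with erasure channels appear earlier in~\cite{Sam16,PW17}. These arguments use a worst-case contraction coefficient, which equals \(1\) for \(w\mapsto\mathbf 1\{w=0\}\). We therefore need a contraction whose rate depends on the input value. We express it in the less noisy order of K\"orner and Marton~\cite{KM77}.

\paragraph{Organization of the paper.}
Section~\ref{sec:main} gives the results on ISW masking. Section~\ref{sec:related} treats other circuits and lists open questions. Section~\ref{sec:tools} collects the tools, and Sections~\ref{sec:proof-comparison} and~\ref{sec:proof-tv} contain the main proofs. The remaining proofs are in the appendices.

\section{The noise level tolerated by ISW masking}\label{sec:main}

\subsection{Security at mutual information of order \(1/d\)}

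\begin{theorem}\label{thm:main}
For every finite field, every deterministic circuit \(\Gamma\) with \(N\) wires, every \(d\ge4\) and every \(\delta>0\),
\[
\AMI(\Gamma_d,\delta)^2\ \le\ 12N\,\bigl(2^{16}d\delta\bigr)^{\lceil d/60\rceil}.
\]
\end{theorem}

Thus \(\delta\le2^{-17}/d\) gives security exponential in \(d\). We have not optimized the constants, and they are too large for practical evaluations. The dependence on \(d\), however, cannot be improved. This follows from a simple form of the horizontal attack of~\cite{BCPZ16}.

\begin{proposition}\label{prop:attack}
Let \(\F\) have characteristic two, and let \(\Gamma\) consist of one multiplication. For every \(d\ge2\) and \(\delta\in(0,1]\),
\[
\AMI(\Gamma_d,\delta)\ \ge\ \bigl(1-e^{-d\delta}\bigr)^d.
\]
\end{proposition}

An advantage at most \(e^{-cd}\) therefore forces \(d\delta\le-\log(1-e^{-c})\). At \(\delta=(\log d)/d\), the advantage is already at least \(1/4\).

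\begin{remark}
Several executions with the same key, on inputs chosen in advance, form one larger circuit in which the key is copied and refreshed from each execution to the next. Theorem~\ref{thm:main} covers this case, with \(N\) the total number of wires. Remark~\ref{rem:public} allows public inputs and outputs.
\end{remark}

\subsection{Removing the square root: a comparison of leakages}

The first ingredient of Theorem~\ref{thm:main} makes no assumption on the wire values.

\begin{theorem}\label{thm:comparison}
To every channel \(K\) one can associate a channel \(K^*\) with \(\sigma(K^*)\le16\,\iota(K)\), so that the following holds. Let \(S,V,W_1,\ldots,W_n\) be finite-valued random variables with any joint law, with \(W_i\in\F\). Let \(L\) and \(L^*\) be the leakages of \((W_i)\) through \((K_i)\) and \((K_i^*)\). Then
\[
I(S;V,L)\ \le\ I(S;V,L^*).
\]
In particular, every masked circuit \(\widehat\Gamma\) satisfies
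\begin{equation}\label{eq:conversion}
\AMI(\widehat\Gamma,\delta)^2\ \le\ (2\log2)\,\ATV(\widehat\Gamma,16\delta).
\end{equation}
\end{theorem}

In general \(K\) cannot be simulated from \(K^*\), since \(\sigma(K)\) may be far larger than \(\sigma(K^*)\). The theorem compares amounts of information only. As a result, Pinsker's inequality is used once for the whole circuit, instead of once for each wire.

\paragraph{Proof strategy for Theorem~\ref{thm:comparison}.}
The channel \(K^*\) draws a public coin, and then reveals its input \(w\) or erases it. Averaged over the coin, it reveals \(w\) with probability at most \(8\D(K_w\|Q)\). We show that \(K^*\) is at least as informative as \(K\) under every law of the input. The inequality therefore remains true after conditioning on the other leakages, and the channels can be replaced one at a time.

\subsection{Removing the field size: security in statistical distance}

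\begin{theorem}\label{thm:tv}
For every finite field, every deterministic circuit \(\Gamma\) with \(N\) wires, every \(d\ge4\) and every \(\tau>0\),
\[
\ATV(\Gamma_d,\tau)\ \le\ 8N\,\bigl(2^{12}d\tau\bigr)^{\lceil d/60\rceil}.
\]
\end{theorem}

Theorem~\ref{thm:main} follows by inserting this bound in~\eqref{eq:conversion}, since \(16\log2\le12\).

\paragraph{Proof strategy for Theorem~\ref{thm:tv}.}
We write each channel as its average output plus a signed perturbation, and expand the product separately in each part of the circuit. Terms with few perturbations involve few shares, so their expectation does not depend on the secret. A perturbation is small only on average over a uniform input, so the other terms need more care. We leave a channel unexpanded whenever its wire may be too dependent on those already perturbed. The perturbed wires are then nearly uniform jointly, and each contributes a factor of order \(\tau\).

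\paragraph{Comparison with previous bounds.}
Each ingredient improves~\eqref{eq:old} by itself. Theorem~\ref{thm:comparison} with the reduction of~\cite{DDF14} allows \(\delta\lesssim1/(dq)\). Theorem~\ref{thm:tv} with Pinsker's inequality allows \(\delta\lesssim1/d^2\), and needs none of the leak-free gates of~\cite{DFSk15}. In one respect our model is narrower than that of~\cite{DDF14}: the attacker there may choose inputs and channels adaptively between executions.

\section{Related problems and open questions}\label{sec:related}

Throughout this section, \(T\) is a random set of wires, independent of the execution, that contains each wire independently with probability \(p\). We write \(W_T=(W_i)_{i\in T}\).

\subsection{The noise exponent of probing-secure circuits}

For one sharing, the conjecture of~\cite{DFSt15} predicts that the information on the secret scales as \(\delta^d\), whereas simulation gives \(\delta^{d/2}\). The corresponding exponent holds for every circuit.

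\begin{proposition}\label{prop:exponent}
In the setting of Theorem~\ref{thm:comparison}, assume that \(\iota(K_i)\le\delta\) for all \(i\), and let \(p=\min\{1,8q\delta\}\). Then \(I(S;L)\le I(S;T,W_T)\). In particular, if every set of \(t\) wires is independent of \(S\), then
\[
I(S;L)\ \le\ H(S)\binom n{t+1}(8q\delta)^{t+1}.
\]
\end{proposition}

Up to the constant, this can also be derived from the erasure comparison in~\cite{PW17}. At this level of generality, the factor \(q\) is needed up to a logarithm, because \(w\mapsto\mathbf 1\{w=0\}\) reveals every wire whose value lies in \(\{0,1\}\).

\subsection{From random probing to noisy leakage over any field}

The factor \(q\) can be removed if the circuit may grow by a constant factor. Let \(\widehat\Gamma\) be a randomized circuit fed with any randomized encoding of the secret \(x\). Call it \emph{\((p,\varepsilon)\)-secure} if the laws of \((T,W_T)\) under any two secrets are within \(\varepsilon\) in total variation.

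We build a circuit \(\widehat\Gamma^\sharp\) as follows. First insert an identity node in the middle of every wire. Then apply the ISW scheme with two shares, using two consecutive refreshes on each half-wire and replacing each random gate by two random gates. The idea of splitting the wires of a circuit that is already masked comes from~\cite{BDF24}.

\begin{proposition}\label{prop:compiler}
The circuit \(\widehat\Gamma^\sharp\) has at most \(34\) times as many wires as \(\widehat\Gamma\). If \(\widehat\Gamma\) is \((p,\varepsilon)\)-secure, then
\[
\ATV\bigl(\widehat\Gamma^\sharp,2^{-8}p^2\bigr)\le\varepsilon
\qquad\text{and}\qquad
\AMI\bigl(\widehat\Gamma^\sharp,2^{-12}p^2\bigr)\le\sqrt{2\varepsilon}.
\]
\end{proposition}

The first bound comes from an exact simulation and holds for arbitrary channels. It provides the reduction without field-size loss that~\cite{BM25} found to be missing. Applied to a compiler that tolerates a constant probing rate, such as those of~\cite{AIS18,BCP20}, the proposition gives one that tolerates a constant mutual information per wire.

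\subsection{Open questions}

\paragraph{Adaptive attacks.}
Our comparison of channels needs the law of the wires to be fixed before any leakage is seen. We do not know whether Theorem~\ref{thm:main} holds when the inputs of later executions depend on earlier leakages.

\paragraph{The best exponent.}
Theorem~\ref{thm:main} has no field size, but its exponent is only \(d/60\). Proposition~\ref{prop:exponent} has the full exponent, but contains \(q\). The best exponent that holds uniformly over all fields remains to be determined.

\section{Main technical tools}\label{sec:tools}

\subsection{Contraction at a rate that depends on the input}

\paragraph{Definition.}
Write \(K\preceq K'\) if \(I(S;L)\le I(S;L')\) for every finite-valued pair \((S,W)\), where \(L\) and \(L'\) are the outputs of \(K\) and \(K'\) on the input \(W\). This is the less noisy order~\cite{KM77}. If \(K'\) reveals its input with probability \(\beta\) and erases it otherwise, the relation reads \(I(S;L)\le\beta I(S;W)\). In that case it says that \(K\) is \(\beta\)-contracting in the sense of~\cite{IR26}.

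\subsubsection{Small mutual information implies contraction}

A \emph{probing channel} draws a coin \(\omega\), independent of its input \(w\). It outputs \((\omega,w)\) with probability \(\epsilon_w(\omega)\), and \((\omega,\bot)\) otherwise. This is average probing~\cite{DFSk15} with the coin made public.

\begin{proposition}\label{prop:domination}
For every channel \(K\), there is a probing channel \(K^*\) such that \(K\preceq K^*\) and
\[
\E[\epsilon_w(\omega)]\ \le\ 8\,\D(K_w\|Q)\qquad\text{for every }w\in\F.
\]
\end{proposition}

The proof, in Section~\ref{sec:proof-comparison}, uses a known criterion~\cite{vD97,MP18}.

\begin{lemma}\label{lem:variance}
Suppose that \(\E[\Var(\varphi(W)\mid L)]\ge\E[\Var(\varphi(W)\mid L')]\) for every law of \(W\) and every \(\varphi:\F\to\mathbb R\). Then \(K\preceq K'\).
\end{lemma}

\subsubsection{Iterating the conditional contraction}

The next lemma plays the part of the iteration in~\cite{IR26}. It is the known tensorization property of the less noisy order; see~\cite{PW17}.

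\begin{lemma}\label{lem:iteration}
Let \(S,V,W_1,\ldots,W_n\) be as in Theorem~\ref{thm:comparison}. If \(K_i\preceq K_i'\) for every \(i\), then the corresponding leakages satisfy \(I(S;V,L)\le I(S;V,L')\).
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:comparison} for completeness.

\subsection{Dependence between the wires of a masked circuit}

We partition the wires of \(\Gamma_d\) into \emph{groups} of two kinds. Each wire receives a \emph{label}, which is a set of one or two share indices.

\textit{Mixer groups.}
Each mixer has one group. For \(i<j\), it contains the wires carrying \(r_{ij}\), \(m_{ij}-r_{ij}\) and \(z_{ji}\), when present, with label \(\{i,j\}\). It also contains the partial sums that include some but not all of the terms \(z_{ij}\) of a row. The partial sum of row \(i\) ending with \(z_{ij}\) has label \(\{i,j\}\). Two wires of the group are \emph{close} if their labels can be written \(\{i,j\}\) and \(\{i',j'\}\) with \(|i-i'|\le3\) and \(|j-j'|\le3\).

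\textit{Blocks.}
The remaining wires form groups that we call blocks. Each block is generated by one or two sharings, whose coordinates are its \emph{atoms}.
\begin{itemize}[itemsep=0pt]
\item A terminal or a copy gate has one block, made of its sharing \(a\) and the copies of \(a\).
\item An addition or a subtraction has one block, generated by its inputs \(a,b\). It contains the wires \(a_i\), \(b_i\) and \(a_i\pm b_i\).
\item A multiplication has two blocks. The first is generated by its inputs \(a,b\), and contains all copies of \(a_i,b_j\) and all products \(a_ib_j\). The second is its output sharing.
\end{itemize}
A wire of a block is a function of at most one atom from each generating sharing. Its label is the set of indices of these atoms.

There are at most \(2N\) mixers and \(2N\) blocks. A mixer group has at most \(7\binom d2\) wires, and a block at most \(2d(2d-1)+d^2\). Both numbers are at most \(5d^2\).

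\begin{lemma}\label{lem:independence}
Let \(d\ge4\), and fix the input \(x\).
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The generating sharings of all blocks are independent, and each is uniform among the sharings of its value.
\item Given these sharings, the mixer groups are independent. Within one mixer group, any wires of which no two are close are conditionally independent and uniform.
\end{enumerate}
\end{lemma}

The groups \emph{around} a node of \(\Gamma\) are its blocks, its own mixer group if it is a multiplication, and the mixer groups of the refreshes on its incident wires. These are at most two blocks and four mixer groups. The next lemma is a form of the standard probing security of the scheme~\cite{ISW03,DDF14}.

\begin{lemma}\label{lem:probing}
Fix a set \(J_G\subseteq[d]\) for every group \(G\). Suppose that, for each node, the sets \(J_G\) of the groups around it do not cover \([d]\). Collect from every group \(G\) the wires whose label is contained in \(J_G\). The joint law of the collected wires does not depend on \(x\).
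\end{lemma}

These two lemmas are proved in Appendix~\ref{app:structure}.

\subsection{A minorization for nearly uniform wires}

The last tool is used for Proposition~\ref{prop:compiler}. It needs no independence between the wires.

\begin{lemma}\label{lem:minorization}
Let the law of \((W_1,\ldots,W_n)\) depend on a parameter \(y\), and suppose that \(P_y(W_i=w)\le\lambda_i/q\) for all \(y,i,w\). Suppose that \(\sigma(K_i)\le\tau\) for all \(i\), and that \(\rho:=\tau\sum_i\lambda_i<1\). Then there are probability measures \(\nu\) and \(\nu_y\), the first not depending on \(y\), such that
\[
P_y^L=(1-\rho)\nu+\rho\,\nu_y.
\]
\end{lemma}

The proof is in Appendix~\ref{app:related}.

\section{Proofs of the comparison theorem and of the attack}\label{sec:proof-comparison}

\subsection{Proof of Proposition~\ref{prop:domination}}

\noindent\textit{Step 1: Construction of \(K^*\).}
Let \(f_w=dK_w/dQ\), and set
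\[
g_w=\min\{f_w-1,1\}\in[-1,1],
\qquad\qquad
b_w=\int(f_w-2)_+\,dQ.
\]
Since \(\int f_w\,dQ=1\), we have \(\int g_w\,dQ=-b_w\). The coin of \(K^*\) is a pair \(\omega=(l,l')\) drawn from \(Q\otimes Q\), and
\[
\epsilon_w(l,l')=\min\Bigl\{1,\ b_w+\tfrac32g_w(l)^2+\tfrac32g_w(l')^2\Bigr\}.
\]

\medskip
\noindent\textit{Step 2: The probability of revealing \(w\).}
Let \(\psi(u)=(1+u)\log(1+u)-u\), so that \(\D(K_w\|Q)=\int\psi(f_w-1)\,dQ\). The ratio
\(\psi(u)/u^2=\int_0^1(1-s)(1+su)^{-1}ds\)
is nonincreasing, and \(\psi(1)=2\log2-1>3/8\). Hence \(8\psi(u)\ge3u^2\) on \([-1,1]\). For \(u\ge1\) we have \(\psi'(u)\ge\log2\), so \(8\psi(u)\ge3+(u-1)\). It follows that
\[
\E[\epsilon_w(\omega)]\ \le\ b_w+3\int g_w^2\,dQ\ \le\ 8\,\D(K_w\|Q).
\]

\medskip
\noindent\textit{Step 3: A two-point inequality.}
Define the nonnegative weights
\[
A_w(l,l')=\frac{(1+g_w(l))(1-g_w(l'))}{1+b_w}.
\]
They satisfy
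\begin{equation}\label{eq:marginal}
\int A_w(l,l')\,Q(dl')=1+g_w(l)\le f_w(l).
\end{equation}
We claim that, for all real \(y,y'\),
\begin{equation}\label{eq:two-point}
\tfrac12A_w(l,l')\,y^2+\tfrac12A_w(l',l)\,y'^2
\ \ge\ \bigl(1-\epsilon_w(l,l')\bigr)\Bigl(\frac{y+y'}2\Bigr)^2.
\end{equation}
This is clear if \(\epsilon_w(l,l')=1\). Otherwise, write \(g=g_w(l)\), \(g'=g_w(l')\) and \(b=b_w\). Then \(|g|,|g'|,b<1\), so both weights are positive. By the Cauchy--Schwarz inequality, the left-hand side of~\eqref{eq:two-point} is at least \(((y+y')/2)^2\) times the harmonic mean of the two weights. This mean equals
\[
\frac{(1-g^2)(1-g'^2)}{(1+b)(1-gg')}
\ \ge\ (1-g^2)(1-g'^2)(1-b)(1-|gg'|)
\ \ge\ 1-b-\tfrac32(g^2+g'^2),
\]
which proves~\eqref{eq:two-point}. The terms of first order in \(g\) and \(g'\) have cancelled; this is where the square root disappears.

\medskip
\noindent\textit{Step 4: Comparison of conditional variances.}
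Fix a law \(P\) of \(W\) and a function \(\varphi\), and let \(c(l)=\E[\varphi(W)\mid L=l]\). We apply~\eqref{eq:marginal}, symmetrize in \((l,l')\), and then apply~\eqref{eq:two-point}:
\begin{align*}
\E[\Var(\varphi(W)\mid L)]
&=\sum_wP(w)\int f_w(l)\,(\varphi(w)-c(l))^2\,Q(dl)\\
&\ge\sum_wP(w)\iint A_w(l,l')\,(\varphi(w)-c(l))^2\,Q(dl)Q(dl')\\
&\ge\sum_wP(w)\iint\bigl(1-\epsilon_w(l,l')\bigr)
\Bigl(\varphi(w)-\frac{c(l)+c(l')}2\Bigr)^2Q(dl)Q(dl').
\end{align*}
The last line is the mean squared error of a predictor of \(\varphi(W)\) based on \(L^*\). This predictor returns \(\varphi(W)\) when \(W\) is revealed, and \((c(l)+c(l'))/2\) otherwise. Its error is at least \(\E[\Var(\varphi(W)\mid L^*)]\). Lemma~\ref{lem:variance} now gives \(K\preceq K^*\).\qed

\subsection{Proof of Theorem~\ref{thm:comparison}}

Take \(K^*\) from Proposition~\ref{prop:domination}. The law \(K_w^*\) is at total variation distance \(\E[\epsilon_w(\omega)]\) from the law of \((\omega,\bot)\). The mean of this distance over \(w\) is at most \(8\iota(K)\). By convexity, the average of the laws \(K_w^*\) is also within \(8\iota(K)\) of the law of \((\omega,\bot)\). The triangle inequality yields \(\sigma(K^*)\le16\iota(K)\), and Lemma~\ref{lem:iteration} gives the comparison of mutual informations.

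To prove~\eqref{eq:conversion}, let \(S\) be uniform on two inputs \(x,x'\). If the two conditional laws of an observation \(Y\) are at total variation distance \(v\), then
\[
v^2/2\ \le\ I(S;Y)\ \le\ v\log2.
\]
The lower bound is Pinsker's inequality, applied to each law and their midpoint. For the upper bound, the two laws have a common part of mass \(1-v\). Hence \(Y\) can be generated from an observation that reveals \(S\) with probability \(v\) and erases it otherwise. Applying the lower bound to \(L\) and the upper bound to \(L^*\) completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:attack}}

Let \(\pi:\F\to\F_2\) be a nonzero additive map. Let every wire reveal \(\pi(w)\) with probability \(\delta\), and nothing otherwise. This channel has mutual information \(\delta\log2\le\delta\). Each share \(a_i\) of the first operand occupies \(2d-1\ge d\) wires. So all the bits \(\pi(a_i)\) are revealed with probability at least \((1-e^{-d\delta})^d\). Their sum is the image of the operand under \(\pi\). On this event, two inputs for which that image differs are distinguished without error.\qed

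\section{Proof of security in statistical distance}\label{sec:proof-tv}

We prove Theorem~\ref{thm:tv}. Fix channels with \(\sigma(K_i)\le\tau\), and let \(k=\lceil d/60\rceil\). For a signed measure, \(\|\cdot\|_1\) denotes its total mass in absolute value. This norm is multiplicative under tensor products. With \(Q_i\) the average output of \(K_i\), set
\[
\Delta_{i,w}=K_{i,w}-Q_i,
\qquad
\kappa_i(w)=\|\Delta_{i,w}\|_1,
\qquad\text{so that}\qquad
\frac1q\sum_w\kappa_i(w)\le2\tau.
\]

\medskip
\noindent\textit{Step 1: A stopped expansion in each group.}
Fix a group \(G\), an order on its wires, and the values of these wires. For a set \(B\subseteq G\), we say that a wire of \(G\) is \emph{covered} by \(B\) in the following cases.
\begin{itemize}[itemsep=0pt]
\item If \(G\) is a mixer group, a wire is covered when it is close to a wire of \(B\).
\item If \(G\) is a block, call the atoms of the wires of \(B\) \emph{open}. A wire is covered when all its atoms are open, or when it is a product with an open atom equal to \(0\).
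\end{itemize}

We expand \(\mathbf K_G=\bigotimes_{i\in G}K_{i,W_i}\) by scanning the wires in order, starting with \(B=\varnothing\). If wire \(i\) is covered by the current set \(B\), or if \(|B|=k\), we keep its factor \(K_{i,W_i}\). Otherwise we split the term in two. One term receives the factor \(Q_i\). The other receives the factor \(\Delta_{i,W_i}\), and in that term \(i\) is added to \(B\).

Each final term is determined by its final set \(B\). Denote it by \(M_{G,B}\), and put \(M_{G,B}=0\) if \(B\) does not occur for the given values. Then
\begin{equation}\label{eq:split}
\mathbf K_G=\sum_{|B|<k}M_{G,B}+R_G,
\qquad\text{where}\qquad
R_G=\sum_{|B|=k}M_{G,B}.
\end{equation}
A set \(B\) of size at most \(k\) occurs exactly when none of its wires is covered by the earlier wires of \(B\). In that case \(\|M_{G,B}\|_1=\prod_{i\in B}\kappa_i(W_i)\).

\medskip
\noindent\textit{Step 2: The low-order terms do not depend on the secret.}
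Let \(|B|\le k-1\). If \(G\) is a block, the atoms of \(B\) determine whether \(B\) occurs, which wires are covered during the scan, and the values of these wires. So \(M_{G,B}\) is a function of these atoms, which are wires whose labels use at most \(2(k-1)\) indices in total. If \(G\) is a mixer group, \(M_{G,B}\) is a function of the wires close to \(B\). Their labels use at most \(14(k-1)\) indices.

Choose one such set \(B_G\) in every group. The number of indices used around any node is at most
\[
2\cdot2(k-1)+4\cdot14(k-1)=60(k-1)<d.
\]
By Lemma~\ref{lem:probing}, \(\E_x[\bigotimes_GM_{G,B_G}]\) does not depend on \(x\). Summing over all choices, we find that the signed measure
\[
\mu=\E_x\Bigl[\bigotimes_G(\mathbf K_G-R_G)\Bigr]
\]
is the same for every input \(x\).

\medskip
\noindent\textit{Step 3: The remainder of a block.}
Let \(G\) be a block, and let \(B=\{i_1<\cdots<i_k\}\). The wires of \(B\) use at most \(k\le d-1\) atoms from each generating sharing. By Lemma~\ref{lem:independence}(i), these atoms are independent and uniform.

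Condition on the atoms of \(i_1,\ldots,i_{s-1}\). They determine whether \(i_s\) is covered by these wires. If it is not, there are two cases. Either \(W_{i_s}\) is a product of two new atoms, and each value has probability at most \(2/q\). Or it is an affine function of a new atom with nonzero slope, and it is uniform. In both cases the conditional mean of \(\kappa_{i_s}(W_{i_s})\) is at most \(4\tau\). Applying this for \(s=k,\ldots,1\) gives \(\E_x\|M_{G,B}\|_1\le(4\tau)^k\). Hence
\begin{equation}\label{eq:theta}
\E_x\|R_G\|_1\ \le\ \theta:=\binom{5d^2}k(4\tau)^k
\ \le\ \Bigl(\frac{20e\,d^2\tau}k\Bigr)^k
\ \le\ (2^{12}d\tau)^k.
\end{equation}

\medskip
\noindent\textit{Step 4: The remainder of a mixer group.}
Let \(\mathcal S\) denote the family of all generating sharings. If a set \(B\) of size \(k\) occurs in a mixer group \(G\), no two of its wires are close. By Lemma~\ref{lem:independence}(ii), they are independent and uniform given \(\mathcal S\). Therefore \(\E_x[\|M_{G,B}\|_1\mid\mathcal S]\le(2\tau)^k\), and
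\begin{equation}\label{eq:theta-mixer}
\E_x\bigl[\|R_G\|_1\mid\mathcal S\bigr]\le\theta.
\end{equation}

\medskip
\noindent\textit{Conclusion.}
We have \(P_x^L=\E_x[\bigotimes_G\mathbf K_G]\) and \(\|\mathbf K_G\|_1=1\). Expanding the product that defines \(\mu\) gives
\[
\|P_x^L-\mu\|_1\ \le\ \E_x\Bigl[\prod_G(1+\|R_G\|_1)\Bigr]-1.
\]
Given \(\mathcal S\), the blocks are fixed and the mixer groups are independent, so we may apply~\eqref{eq:theta-mixer} to each mixer group. The blocks are themselves independent, so we may then apply~\eqref{eq:theta} to each block. As there are at most \(4N\) groups, the right-hand side is at most \((1+\theta)^{4N}-1\). Since \(\mu\) does not depend on \(x\),
\[
\|P_x^L-P_{x'}^L\|_{\TV}=\tfrac12\|P_x^L-P_{x'}^L\|_1\le e^{4N\theta}-1.
\]
If \(4N\theta\le1\), this is at most \(8N\theta\). Otherwise the bound \(8N\theta\) is trivial. This proves Theorem~\ref{thm:tv}.\qed

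\begin{remark}\label{rem:public}
Let \(V\) consist of the full sharings at all terminals whose value is the same under \(x\) and \(x'\). The bounds of Theorems~\ref{thm:main} and~\ref{thm:tv} for this pair of inputs still hold if the attacker also sees \(V\). Indeed, the coupling that proves Lemma~\ref{lem:probing} leaves \(V\) unchanged. The Dirac mass at \(V\) can therefore be included above as one more factor of norm \(1\), and Theorem~\ref{thm:comparison} already allows for \(V\). Thus public inputs may be encoded, and public outputs decoded, in full view of the attacker.
\end{remark}

\appendix

\section{Proofs of Lemmas~\ref{lem:variance} and~\ref{lem:iteration}}\label{app:comparison}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Let \(\Phi_K(P)=I(W;L)\) when \(W\) has law \(P\). With \(f_P=\sum_wP(w)f_w\),
\[
\Phi_K(P)=\sum_wP(w)\D(K_w\|Q)-\int f_P\log f_P\,dQ.
\]
This function is continuous on the simplex. Let \(P\) have full support, let \(\E_P[\varphi]=0\), and put \(P_s=(1+s\varphi)P\). Since \(\sum_wf_w=q\), the density \(f_P\) is bounded above and away from zero. We may thus differentiate under the integral:
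\[
\frac{d^2}{ds^2}\Phi_K(P_s)\Big|_{s=0}
=-\E\bigl[\E[\varphi(W)\mid L]^2\bigr]
=\E[\Var(\varphi(W)\mid L)]-\Var(\varphi(W)).
\]
By the hypothesis, \(\Phi_{K'}-\Phi_K\) is concave. Finally, \(I(S;L)=\Phi_K(P^W)-\E[\Phi_K(P^{W\mid S})]\), and likewise for \(L'\). Jensen's inequality gives \(I(S;L')-I(S;L)\ge0\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iteration}]
Generate \(L\) and \(L'\) independently given \((S,V,W_1,\ldots,W_n)\). Fix \(i\), and set
\[
Y=(V,L_1',\ldots,L_{i-1}',L_{i+1},\ldots,L_n).
\]
Given \((S,W_i,Y)\), the variables \(L_i\) and \(L_i'\) still have laws \(K_{i,W_i}\) and \(K'_{i,W_i}\). Apply \(K_i\preceq K_i'\) to the conditional law of \((S,W_i)\) given \(Y=y\), and integrate over \(y\). This yields
\[
I(S;L_i\mid Y)\le I(S;L_i'\mid Y).
\]
Adding \(I(S;Y)\) to both sides gives \(I(S;Y,L_i)\le I(S;Y,L_i')\). These inequalities, for \(i=1,\ldots,n\), form a chain from \(I(S;V,L)\) to \(I(S;V,L')\).
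\end{proof}

\section{Proofs of Lemmas~\ref{lem:independence} and~\ref{lem:probing}}\label{app:structure}

\begin{proof}[Proof of Lemma~\ref{lem:independence}]
(i) The generating sharings are the input sharings and the outputs of the mixers. For a fixed array \(m\), the map \(r\mapsto c\) in~\eqref{eq:mixer} is affine. It is onto the set of sharings of \(\sum_{i,j}m_{ij}\), because \(r_{12},\ldots,r_{1d}\) can be chosen to give any values to \(c_2,\ldots,c_d\). So, in a topological order, the output of each mixer is a uniform sharing of a value fixed by \(x\), independent of everything computed before it.

(ii) Fixing the generating sharings fixes the input and the output of every mixer. It amounts to one affine constraint on the array \(r\) of each mixer. Hence these arrays remain independent, and each is uniform on an affine space. Call \emph{circulation} an array \(y\) with zero diagonal, with \(y_{ji}=-y_{ij}\), and with zero row sums. Adding \(y_{ij}\) to \(r_{ij}\) for all \(i<j\) adds \(y\) to \(z\) and leaves \(c\) unchanged. It therefore preserves the conditional law of the mixer.

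We claim that, for each wire of a mixer group, some circulation changes this wire by \(\pm1\) and changes only wires close to it. Let \(\{i,j\}\) be its label, with \(i\) the row if the wire is a partial sum. Let \(j'\) be the successor of \(j\) in \([d]\setminus\{i\}\), or its predecessor if there is no successor. For a partial sum, the successor exists. We have \(|j-j'|\le2\). Since \(d\ge4\), there is an index \(i'\notin\{i,j,j'\}\) with \(|i-i'|\le3\). Define a circulation by
\[
y_{ij}=y_{i'j'}=1,\qquad y_{ij'}=y_{i'j}=-1,
\]
with the opposite values at the transposed positions, and zero elsewhere.

The chosen wire changes by \(\pm1\). Apart from partial sums, only wires whose label has one index in \(\{i,i'\}\) and one in \(\{j,j'\}\) change. A partial sum changes only if it lies in row \(i\) or \(i'\) and ends between \(j\) and \(j'\), or lies in row \(j\) or \(j'\) and ends between \(i\) and \(i'\). All these wires are close to the chosen one, which proves the claim.

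Now take \(s\) wires of which no two are close. Linear combinations of their circulations produce every translation of their vector of values in \(\F^s\). The conditional law of this vector is invariant under translations, so it is uniform.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:probing}]
For each node \(u\) of \(\Gamma\), choose an index \(h_u\) outside all the sets \(J_G\) around \(u\). Fix two inputs \(x,x'\). For each wire \(e\) of \(\Gamma\), let \(s_e\) be its value under \(x'\) minus its value under \(x\).

We turn an execution on \(x\) into an execution on \(x'\), in topological order. We maintain the following property: the sharing that enters or leaves a node \(u\) along a wire \(e\) changes only in its share \(h_u\), which increases by \(s_e\).
\begin{itemize}
\item At an input terminal \(u\), add \(s_e\) to the share \(h_u\). Additions, subtractions and copies preserve the property.
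\item Consider the refresh on a wire \(e\) from \(u\) to \(v\). If \(h_u=h_v\), keep its random elements. Otherwise, shift the random element with label \(\{h_u,h_v\}\) so that \(z_{h_vh_u}\) increases by \(s_e\) and \(z_{h_uh_v}\) decreases by \(s_e\). Only the output share \(h_v\) changes. Every changed wire has \(h_u\) or \(h_v\) in its label.
\item Consider a multiplication \(u\), and write \(h=h_u\). Only row \(h\) and column \(h\) of \(m\) change. For \(j>h\), add to \(r_{hj}\) the change in \(m_{hj}+m_{jh}\). Then \(z_{jh}\) is unchanged for every \(j\ne h\), so every row other than \(h\) keeps all its partial sums. Only the output share \(c_h\) changes, and it changes by the required amount because \(c\) is a sharing of the new product. Every changed wire has \(h\) in its label.
\end{itemize}
Uniform input sharings of \(x\) are mapped to uniform sharings of \(x'\). The random elements of each mixer are translated by a function of earlier variables, so they remain independent and uniform. The new execution therefore has the correct law under \(x'\). Finally, every changed wire of a group \(G\) has an index outside \(J_G\) in its label. Hence the collected wires take the same values in both executions.
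\end{proof}

\section{Proofs of the results in Section~\ref{sec:related}}\label{app:related}

\begin{proof}[Proof of Proposition~\ref{prop:exponent}]
Consider one channel \(K^*\) from Proposition~\ref{prop:domination}, and let \(\bar\epsilon(\omega)=\max_w\epsilon_w(\omega)\). After drawing \(\omega\), probe the wire with probability \(\bar\epsilon(\omega)\). If it is probed, reveal its value \(w\) with probability \(\epsilon_w(\omega)/\bar\epsilon(\omega)\). This produces \(K^*\). The coin and the decision to probe are independent of \(w\), and the probability of probing is
\[
\E[\bar\epsilon(\omega)]\le\sum_w\E[\epsilon_w(\omega)]\le8q\delta.
\]
Hence \(L^*\) can be generated from \((T,W_T)\). Theorem~\ref{thm:comparison} and data processing give the first assertion. Under the additional hypothesis,
\[
I(S;T,W_T)\le H(S)\,\mathbb P(|T|>t)\le H(S)\binom n{t+1}p^{t+1}.\qedhere
\]
\end{proof}

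\begin{proof}[Proof of Lemma~\ref{lem:minorization}]
Let \(f_{i,w}=dK_{i,w}/dQ_i\) and \(h_i=q^{-1}\sum_w(1-f_{i,w})_+\), so that \(\int h_i\,dQ_i=\sigma(K_i)\). The density of \(P_y^L\) with respect to \(\bigotimes_iQ_i\) satisfies
\[
\E_y\prod_if_{i,W_i}(l_i)
\ \ge\ 1-\sum_i\E_y\bigl(1-f_{i,W_i}(l_i)\bigr)_+
\ \ge\ 1-\sum_i\lambda_ih_i(l_i).
\]
The positive part of the last expression does not depend on \(y\), and its integral is at least \(1-\rho\). Take for \(\nu\) the probability measure whose density is proportional to it. Then \(P_y^L\ge(1-\rho)\nu\) for every \(y\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compiler}]
Let \(\tau=2^{-8}p^2\), and let \(W\) denote the wire values of \(\widehat\Gamma\). We show that the leakage of \(\widehat\Gamma^\sharp\) can be generated exactly from \((T,W_T)\) when \(\sigma(K_i)\le\tau\). This gives the first bound, and the second then follows from~\eqref{eq:conversion}.

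\smallskip
\noindent\textit{Step 1: Links and cells.}
A \emph{link} consists of the two random elements and the middle sharing of the two refreshes on a half-wire. It has \(3+3+2=8\) wires. The \emph{cell} of a node consists of all the wires that implement it, including its incoming and outgoing sharings. An identity cell has \(2\) wires, a multiplication cell has \(23\), and every other cell has \(2\) per incident half-wire. This gives at most \(2\cdot8+2+2\cdot23/3\le34\) wires for each wire of \(\widehat\Gamma\).

Condition on \(W\). The outputs of the refreshes, input terminals and random gates are independent uniform sharings. They are also independent of the random elements of the multiplications. Hence the cells are independent, and the law of a cell depends only on the values of \(W\) incident to its node. Every wire of a cell is uniform, except for the four products \(a_ib_j\), whose probabilities are at most \(2/q\).

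Now condition on the cells as well. Each link is then a function of its own middle sharing and of the two sharings at its ends. So the links are independent, and each of their wires is uniform.

\smallskip
\noindent\textit{Step 2: Two successive minorizations.}
Apply Lemma~\ref{lem:minorization} to each link, with the two end sharings as the parameter. We may \emph{mark} each link independently with probability \(8\tau\), in such a way that the leakage of an unmarked link has a fixed law. The leakage of a marked link is drawn from a law that depends on its end sharings.

For a node touching a marked link, draw the cell and its leakage from their true law given \(W\). The wire values of any other cell are no longer needed by the links, so we may apply Lemma~\ref{lem:minorization} to that cell. We mark identity nodes with probability \(2\tau\), and the other nodes with probability \(27\tau\), all independently. If a node is unmarked and touches no marked link, the leakage of its cell has a fixed law. Thus the whole leakage can be generated from the marks and the values of \(W\) incident to nodes that are marked or touch a marked link.

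\smallskip
\noindent\textit{Step 3: Coupling with random probes.}
Assign to each node \(u\) of \(\widehat\Gamma\) its own mark, the marks of its at most three links, and the marks of the at most two identity nodes on its incoming wires. Each mark is assigned exactly once. Say that \(u\) is \emph{hit} if one of its marks is set. These events are independent, and each has probability at most
\[
(27+24+4)\tau\le p^2/4.
\]
Step~2 uses only values incident to hit nodes.

Give each wire of \(\widehat\Gamma\) two independent coins, one at each end, with success probability \(p/2\). Say that \(u\) is \emph{exposed} if the coins at \(u\) of all its incoming wires succeed; if it has no incoming wire, use its outgoing wire instead. These events are independent and have probability at least \(p^2/4\). We can therefore couple the marks and the coins so that every hit node is exposed. The wires with a successful coin are independent and each occurs with probability at most \(p\), so we can also arrange that they all belong to \(T\).

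This coupling is independent of \(W\), and \(W_T\) determines all the values incident to an exposed node. Given \((T,W_T)\), we draw the marks from their conditional law given \(T\), and generate the leakage as in Step~2.
\end{proof}

\end{document}
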